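# Lusztig–Xue pieces are Hesselink strata: a short proof by reduction modulo $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Premet, completing work of Lusztig, Xue and Voggesberger, proved that Lusztig's nilpotent pieces of a reductive group coincide with the Hesselink strata in every characteristic. That proof goes type by type and depends on the classification of nilpotent orbits in bad characteristic. We give a short uniform proof. An unstable vector lifts to characteristic $0$, where it is fixed by a nontrivial element of the opposite unipotent radical. After rescaling by the Dynkin cocharacter, this element has a nontrivial reduction modulo $p$.

## 1. Introduction

### 1.1. The theorem

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p\ge0$, with Lie algebra $\mathfrak g$. We write $gx$ for the adjoint action and $G_x=\{g\in G: gx=x\}$. The nilpotent cone is $\mathcal N=\{x\in\mathfrak g: 0\in\overline{Gx}\}$.

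Fix a maximal torus $T$ and a Borel subgroup $B\supset T$. Let $\Sigma$ be the root system, $W$ the Weyl group and $Y$ the cocharacter lattice of $T$. Fix any $W$-invariant inner product $(\ ,\ )$ on $Y\otimes\mathbb Q$.

A cocharacter $\lambda\in Y$ defines a grading $\mathfrak g=\bigoplus_i\mathfrak g(\lambda,i)$, and we put $\mathfrak g(\lambda,\ge i)=\bigoplus_{j\ge i}\mathfrak g(\lambda,j)$. It also defines the following subgroups.

* $P(\lambda)$ is the parabolic subgroup with Lie algebra $\mathfrak g(\lambda,\ge0)$, and $L(\lambda)=Z_G(\lambda)$ is its Levi subgroup.
* $U^-(\lambda)$ is the unipotent radical of $P(-\lambda)$. Thus $U^-(\lambda)\cap P(\lambda)=\{1\}$.
* $L^\perp(\lambda)$ is generated by the root subgroups of $L(\lambda)$ and the images of all $\nu\in Y$ with $(\nu,\lambda)=0$. It is a connected reductive normal subgroup of $L(\lambda)$. These $\nu$ are exactly the cocharacters of one of its maximal tori.

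Let $\mathcal D\subset Y$ be the set of cocharacters given by weighted Dynkin diagrams. That is, $\tau\in\mathcal D$ if $\tau$ is dominant and there is an $\mathfrak{sl}_2$-triple $(e,d\tau(1),f)$ in the Lie algebra of the complex group with the same root datum as $G$. The zero triple is allowed.

For $0\ne\tau\in\mathcal D$, call $x\in\mathfrak g(\tau,2)$ *unstable* if $0\in\overline{L^\perp(\tau)x}$, and *semistable* otherwise. For $\tau=0$, the only vector $0\in\mathfrak g(\tau,2)$ counts as semistable. Put

$$\mathfrak g(\tau,2)^{ss}=\{x\in\mathfrak g(\tau,2): x\text{ is semistable}\},\qquad \mathfrak g(\tau,2)^{!}=\{x\in\mathfrak g(\tau,2): G_x\subset P(\tau)\}.$$

The *Hesselink stratum* and the *Lusztig–Xue piece* of $\tau$ are

$$\mathcal H(\tau)=G\big(\mathfrak g(\tau,2)^{ss}+\mathfrak g(\tau,\ge3)\big),\qquad \mathrm{LX}(\tau)=G\big(\mathfrak g(\tau,2)^{!}+\mathfrak g(\tau,\ge3)\big).$$

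**Theorem.**

1. *For $\tau\in\mathcal D$ and $x\in\mathfrak g(\tau,2)$, the following are equivalent:*

   (a) *$x$ is semistable;*

   (b) *$G_x\subset P(\tau)$;*

   (c) *$G_x\cap U^-(\tau)=\{1\}$.*

2. *We have $\mathrm{LX}(\tau)=\mathcal H(\tau)\ne\varnothing$ for every $\tau\in\mathcal D$, and*
$$\mathcal N=\bigsqcup_{\tau\in\mathcal D}\mathrm{LX}(\tau).$$

Part 2 is the main theorem of Premet [Pr, Theorem 1.1].

### 1.2. Previous work

Clarke and Premet [CP] proved uniformly that the sets $\mathcal H(\tau)$, $\tau\in\mathcal D$, are the strata of $\mathcal N$ in the sense of Hesselink [H]. In particular they are nonempty and partition $\mathcal N$. Kempf–Rousseau theory gives (a)$\Rightarrow$(b) (see [K] and [CP, 7.3]), and (b)$\Rightarrow$(c) is trivial.

The difficulty is (b)$\Rightarrow$(a). It was settled in three stages.

* Lusztig [L, §1] treated the classical groups by explicit linear algebra, separately for the linear, symplectic and orthogonal groups. The partition of $\mathcal N$ for these groups is in the appendix to [L] by Lusztig and Xue.
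* Voggesberger [V] treated $G_2$, $F_4$ and $E_6$ with Magma, and conjectured the result for $E_7$ and $E_8$.
* Premet [Pr] treated all exceptional types. He uses the Liebeck–Seitz classification of nilpotent orbits and centralisers [LS], Stewart's tables of Jordan blocks, and separate arguments for a number of individual orbits.

To my knowledge, [L] together with [Pr] is the only previous proof for all $G$.

### 1.3. What is new

The new contribution is the one-page proof of (c)$\Rightarrow$(a) in Section 3. It treats all root data and all characteristics at once, and uses no classification, table or computation. Its inputs are the Hilbert–Mumford criterion, $\mathfrak{sl}_2$-theory in characteristic $0$, and the fact that $G$ is defined over $\mathbb Z$.

With the results of [CP] quoted above, which [Pr] also takes as its starting point, Section 3 already proves the Theorem. Section 4 reproves those results from the same lemmas, so the complete proof depends on none of [CP], [L], [V], [Pr].

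Several ingredients have precedents. Lusztig's calculations in [L, 1.6–1.8] exhibit elements of $G_x\cap U^-(\tau)$ by explicit formulas. Lemma 1 below is classical in substance, and its duality step appears in characteristic $p$, under a smoothness hypothesis, in [Pr, Lemma 2.1]. The rescaling in Lemma 3 is the usual proof that a weighted projective space is proper. Lemma 4 is the standard argument of Kempf, Kirwan and Ness [K, Ki, N].

## 2. Standard facts

**Lifting the field.** Choose an algebraically closed valued field $K$ of characteristic $0$ whose valuation ring $R$ has residue field $k$. If $p>0$, take an algebraic closure of the fraction field of the Witt vectors of $k$ (see [S, Ch. II]). If $p=0$, take $K=R=k$ with the trivial valuation. A bar denotes reduction from $R$ to $k$.

**Lifting the group** (see [J, II.1]). The group $G$ comes from a split reductive group scheme $\mathbf G$ over $\mathbb Z$. The torus $T$, its cocharacters, the root homomorphisms $x_\alpha$ and the root vectors $e_\alpha$ are all defined over $\mathbb Z$.

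Put $G_K=\mathbf G(K)$, and mark the other objects of §1.1 over $K$ by a subscript $K$. The group $\mathbf G(R)$ preserves the lattice $\mathfrak g_R=\operatorname{Lie}(\mathbf G)\otimes R\subset\mathfrak g_K$, and this action is compatible with reduction.

Over either field, every element of $U^-(\tau)$ is uniquely a product $\prod x_\alpha(a_\alpha)$ over the roots with $\langle\alpha,\tau\rangle<0$, taken in a fixed order. Also $\tau(t)x_\alpha(a)\tau(t)^{-1}=x_\alpha(t^{\langle\alpha,\tau\rangle}a)$.

**$\mathfrak{sl}_2$-theory** (see [CM, Ch. 3]). The existence of a triple $(e,d\tau(1),f)$ amounts to the solvability of polynomial equations over $\mathbb Z$. So $K$ may replace $\mathbb C$ in the definition of $\mathcal D$. For such a triple, $e\in\mathfrak g_K(\tau,2)$ and

$$[e,\mathfrak g_K(\tau,0)]=\mathfrak g_K(\tau,2),\qquad (\operatorname{ad}e)^i:\mathfrak g_K(\tau,-i)\xrightarrow{\ \sim\ }\mathfrak g_K(\tau,i)\quad(i>0).\tag{1}$$

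**The Hilbert–Mumford criterion** (see [K]). In a representation of a reductive group, the closure of the orbit of $x$ contains $0$ if and only if $\lim_{t\to0}\nu(t)x=0$ for some cocharacter $\nu$. Every cocharacter is conjugate into a given maximal torus. Hence, over $k$ or $K$, for $0\ne\tau\in\mathcal D$ and $x\in\mathfrak g(\tau,2)$,

$$x\text{ is unstable}\iff x\in L^\perp(\tau)\,\mathfrak g(\nu,\ge1)\ \text{ for some }\nu\in Y\text{ with }(\nu,\tau)=0.\tag{2}$$

**The inner product.** There are numbers $c_\alpha>0$, constant on each irreducible component of $\Sigma$, such that

$$(\tau,\nu)=\sum_{\alpha\in\Sigma}c_\alpha\langle\alpha,\tau\rangle\langle\alpha,\nu\rangle\qquad(\tau\in\mathcal D,\ \nu\in Y).\tag{3}$$

Indeed, $Y\otimes\mathbb Q$ is the orthogonal sum of its $W$-fixed part and the coroot spans of the components. On each of these spans the invariant inner product is unique up to a positive scalar. Finally, $\tau$ lies in the span of the coroots because $d\tau(1)=[e,f]$.

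## 3. Proof of (c)$\Rightarrow$(a)

There is nothing to prove for $\tau=0$, so fix $0\ne\tau\in\mathcal D$.

**Lemma 1 (characteristic zero).** *Let $y\in\mathfrak g_K(\tau,2)$ be unstable. Then*

(i) *$[y,\mathfrak g_K(\tau,0)]\ne\mathfrak g_K(\tau,2)$;*

(ii) *$y$ is fixed by some $u\in U_K^-(\tau)$ with $u\neq1$.*

*Proof.* (i) By (2) we may assume that $y\in\mathfrak g_K(\nu,\ge1)$ with $(\nu,\tau)=0$. Suppose that $[y,\mathfrak g_K(\tau,0)]=\mathfrak g_K(\tau,2)$. Then the $L_K(\tau)$-orbit of $y$ is open in $\mathfrak g_K(\tau,2)$. So is the orbit of the element $e$ in (1), and therefore the two orbits coincide. Hence $(\operatorname{ad}y)^i:\mathfrak g_K(\tau,-i)\to\mathfrak g_K(\tau,i)$ is bijective for every $i>0$.

Let $\Sigma_i=\{\alpha\in\Sigma:\langle\alpha,\tau\rangle=i\}$. A nonzero term in the determinant of this bijection gives a permutation $\sigma$ of $\Sigma_i$ such that $e_{\sigma(\alpha)}$ occurs in $(\operatorname{ad}y)^ie_{-\alpha}$ for every $\alpha\in\Sigma_i$. Since $\operatorname{ad}y$ preserves each simple ideal, $c_{\sigma(\alpha)}=c_\alpha$. Since it strictly raises $\nu$-weights, $\langle\alpha+\sigma(\alpha),\nu\rangle>0$. As $\Sigma_2\ne\varnothing$, formula (3) gives

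$$(\tau,\nu)=\sum_{i>0}2i\sum_{\alpha\in\Sigma_i}c_\alpha\langle\alpha,\nu\rangle=\sum_{i>0}i\sum_{\alpha\in\Sigma_i}c_\alpha\langle\alpha+\sigma(\alpha),\nu\rangle>0,$$

a contradiction.

(ii) Let $\kappa$ be a nondegenerate invariant symmetric bilinear form on $\mathfrak g_K$. It pairs $\mathfrak g_K(\tau,i)$ perfectly with $\mathfrak g_K(\tau,-i)$. By (i) there is a nonzero $z\in\mathfrak g_K(\tau,-2)$ with

$$0=\kappa\big(z,[y,\mathfrak g_K(\tau,0)]\big)=\kappa\big([z,y],\mathfrak g_K(\tau,0)\big).$$

Since $[z,y]\in\mathfrak g_K(\tau,0)$, we get $[z,y]=0$. Take $u=\exp z$. $\square$

**Lemma 2 (lifting).** *Every unstable $x\in\mathfrak g(\tau,2)$ is the reduction of some $y\in\mathfrak g_R(\tau,2)$ that is unstable over $K$.*

*Proof.* By (2), $x=lx'$ with $l\in L^\perp(\tau)$, $x'\in\mathfrak g(\tau,2)\cap\mathfrak g(\nu,\ge1)$ and $(\nu,\tau)=0$. This intersection is spanned by root vectors, so $x'$ lifts to some $y'\in\mathfrak g_R(\tau,2)\cap\mathfrak g_R(\nu,\ge1)$.

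The element $l$ is a product of factors $x_\alpha(a)$ with $\langle\alpha,\tau\rangle=0$ and $\mu(t)$ with $(\mu,\tau)=0$. Lifting each $a$ to $R$ and each $t$ to $R^\times$ gives a lift $\tilde l\in\mathbf G(R)\cap L^\perp_K(\tau)$. Then $y=\tilde l y'$ reduces to $x$, and it is unstable by (2). $\square$

**Lemma 3 (reduction).** *If $y\in\mathfrak g_R(\tau,2)$ is fixed by a nontrivial element $u\in U_K^-(\tau)$, then $\bar y$ is fixed by a nontrivial element of $U^-(\tau)$.*

*Proof.* Put $d_\alpha=-\langle\alpha,\tau\rangle$. Since $K$ is algebraically closed, we can write

$$u=\prod_{d_\alpha>0}x_\alpha\big(b_\alpha^{\,d_\alpha}\big)$$

with $b_\alpha\in K$ not all zero. Among the nonzero $b_\alpha$, let $t$ be one of least valuation. Set

$$u'=\tau(t)\,u\,\tau(t)^{-1}=\prod_{d_\alpha>0}x_\alpha\big((b_\alpha/t)^{d_\alpha}\big).$$

This element fixes $\tau(t)y=t^2y$, so it fixes $y$. All its coordinates lie in $R$, and one of them equals $1$. Its reduction is therefore a nontrivial element of $U^-(\tau)$ fixing $\bar y$. $\square$

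**Proof of (c)$\Rightarrow$(a).** Let $x\in\mathfrak g(\tau,2)$ be unstable. By Lemma 2 it has an unstable lift $y$. By Lemma 1(ii), $y$ is fixed by a nontrivial element of $U_K^-(\tau)$. By Lemma 3, $G_x\cap U^-(\tau)\neq\{1\}$. $\square$

**Remark.** It is essential to reduce the group element $\exp z$ rather than the vector $z$. Reducing $z$ only gives an element of the centraliser of $x$ in $\mathfrak g$, which can be larger than $\operatorname{Lie}G_x$. For example, for $\mathrm{PGL}_2$ in characteristic $2$, the semistable vector $e_\alpha$ commutes with $e_{-\alpha}$. Lemma 3 needs no smoothness of centralisers, which is why small primes need no separate treatment.

## 4. The converse and the partition

The results of this section are known from [CP]. We prove them to make the paper self-contained.

For $\tau\in\mathcal D$ put $S(\tau)=\mathfrak g(\tau,2)^{ss}+\mathfrak g(\tau,\ge3)$, so that $\mathcal H(\tau)=G\,S(\tau)$. The group $L(\tau)$ normalises $L^\perp(\tau)$, and the unipotent radical of $P(\tau)$ acts trivially on $\mathfrak g(\tau,\ge2)/\mathfrak g(\tau,\ge3)$. Hence $S(\tau)$ is stable under $P(\tau)$, and in particular under $B$. We write $x_2$ for the component of $x$ in $\mathfrak g(\tau,2)$.

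**Lemma 4** (over $k$ or $K$). *Let $\tau,\tau'\in\mathcal D$ with $\|\tau'\|\le\|\tau\|$. If $x\in S(\tau)$, $g\in G$ and $gx\in\mathfrak g(\tau',\ge2)$, then $\tau'=\tau$ and $g\in P(\tau)$.*

*Proof.* We may assume $\tau\ne0$. Both $S(\tau)$ and $\mathfrak g(\tau',\ge2)$ are $B$-stable, and $B\subset P(\tau)$. By the Bruhat decomposition we may therefore assume that $g\in N_G(T)$. Let $w\in W$ be its image and put $\lambda=w^{-1}\tau'$. Then $x$, and hence $x_2$, lies in $\mathfrak g(\lambda,\ge2)$.

Let $c=(\lambda,\tau)/(\tau,\tau)$. The rational cocharacter $\lambda-c\tau$ is orthogonal to $\tau$, and its value on each root occurring in $x_2$ is at least $2-2c$. Since $x_2$ is semistable, (2) forces $c\ge1$. Thus

$$\|\lambda-\tau\|^2=\|\tau'\|^2-(2c-1)\|\tau\|^2\le0,$$

so $\tau'=w\tau$. Both $\tau$ and $\tau'$ are dominant, so $\tau'=\tau=w\tau$. Hence $g\in Z_G(\tau)\subset P(\tau)$. $\square$

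Taking $\tau'=\tau$ and $g\in G_x$ proves (a)$\Rightarrow$(b). This completes part 1 of the Theorem, which gives $\mathrm{LX}(\tau)=\mathcal H(\tau)$. The following proposition completes part 2.

**Proposition 5.** *The sets $\mathcal H(\tau)$, $\tau\in\mathcal D$, are pairwise disjoint and nonempty, and their union is $\mathcal N$.*

*Proof.* Disjointness is immediate from Lemma 4.

*Nonemptiness.* Let $\tau\ne0$. The matrix of $\operatorname{ad}y:\mathfrak g_K(\tau,0)\to\mathfrak g_K(\tau,2)$ has entries that are integral linear forms in $y\in\mathfrak g_K(\tau,2)$. By (1), some minor of size $\dim\mathfrak g(\tau,2)$ is a nonzero polynomial. Divide it by the greatest common divisor of its coefficients. The reduction of the result is a nonzero polynomial on $\mathfrak g(\tau,2)$. By Lemmas 2 and 1(i), it vanishes at every unstable vector. So semistable vectors exist.

*Covering.* We have $\mathcal H(\tau)\subset\mathcal N$, since $\tau$ contracts $\mathfrak g(\tau,\ge2)$ to $0$. Conversely, let $x\in\mathcal N$. By the Hilbert–Mumford criterion, $Gx$ meets the span of the positive root vectors. That span is $\mathfrak g(2\rho^\vee,\ge2)$, where $2\rho^\vee\in\mathcal D$ is the cocharacter of the principal $\mathfrak{sl}_2$-triple. So we may choose $\tau\in\mathcal D$ of least norm such that $Gx$ meets $\mathfrak g(\tau,\ge2)$, and assume that $x\in\mathfrak g(\tau,\ge2)$. We claim that $x\in S(\tau)$.

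Suppose not. Then $\tau\neq0$ and $x_2$ is unstable. By Lemma 2, $x$ has a lift $y\in\mathfrak g_R(\tau,\ge2)$ with $y\notin S_K(\tau)$. The element $y$ is nilpotent. By the Jacobson–Morozov theorem, $y=ge$ for some $g\in G_K$ and some triple $(e,d\tau'(1),f)$ with $\tau'\in\mathcal D$. We have $e\in S_K(\tau')$ by (1) and Lemma 1(i), or by convention if $\tau'=0$.

If $\|\tau\|\le\|\tau'\|$, apply Lemma 4 over $K$ to $e$, with the roles of $\tau$ and $\tau'$ exchanged. It gives $\tau=\tau'$ and $g\in P_K(\tau)$, so $y\in S_K(\tau)$, which is false. Hence $\|\tau'\|<\|\tau\|$.

Now use the Iwasawa decomposition $G_K=\mathbf G(R)B_K$. It follows from the valuative criterion of properness for the flag scheme of $\mathbf G$, since the projection from $\mathbf G$ to the flag scheme has Zariski-local sections [J, II.1]. Write $g=g_0b$ with $g_0\in\mathbf G(R)$ and $b\in B_K$. Then

$$g_0^{-1}y=be\in\mathfrak g_R\cap\mathfrak g_K(\tau',\ge2).$$

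Reducing gives $\bar g_0^{-1}x\in\mathfrak g(\tau',\ge2)$, contrary to the minimality of $\|\tau\|$. $\square$

The Theorem is proved.

## 5. Coadjoint and unipotent pieces

**The coadjoint module.** The Theorem holds with $\mathfrak g^*$ in place of $\mathfrak g$, by the same proof. The form $\kappa$ identifies the $G_K$-modules $\mathfrak g_K^*$ and $\mathfrak g_K$, so the statements over $K$ carry over. Over $\mathbb Z$, $R$ and $k$ we used only that $\operatorname{Lie}(\mathbf G)$ is a $\mathbf G$-module with a $\mathbb Z$-basis of weight vectors, whose weights are roots or $0$. This is also true of its dual. In the nonemptiness argument, one replaces $\operatorname{ad}y$ by the map $z\mapsto z\cdot y$ given by the coadjoint action.

**Unipotent pieces.** Let $U_{\ge i}$ be generated by the root subgroups with $\langle\alpha,\tau\rangle\ge i$, and let $\pi:U_{\ge2}\to U_{\ge2}/U_{\ge3}\cong\mathfrak g(\tau,2)$ be the natural map. Lusztig's unipotent piece [L, 2.3] is the union of the conjugates of $\pi^{-1}(\mathfrak g(\tau,2)^!)$. By [CP, Theorems 3.6 and 5.2], the same construction applied to the sets $\mathfrak g(\tau,2)^{ss}$ gives the Hesselink strata of the unipotent variety. By part 1 of the Theorem the two constructions agree. So the unipotent pieces partition the unipotent variety, which recovers the final corollary of [Pr].
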